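\documentclass[10pt]{article}
\usepackage[a4paper,left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rB}{\mathscr{B}}
\newcommand{\rF}{\mathscr{F}}
\newcommand{\rH}{\mathscr{H}}
\newcommand{\fM}{\mathbf{M}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\oY}{\overline{Y}}

\title{Ray--Knight theorems in all regimes for perturbed Bass--Burdzy flows,\\ and the burglar of a perturbed reflecting Brownian motion}
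\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang \cite{Wang} represented the local times of a Bass--Burdzy flow by a white noise when the driver has a constant nonnegative drift and is perturbed at its maximum. We prove a two-sided representation for any bounded drift depending on position and local time, with position-dependent perturbations at both extrema. It holds in every regime, including bifurcation, and shows that the white noise determines the flow. We then prove the connection conjectured by A\"id\'ekon, Hu and Shi \cite{AHSJ} between perturbed Bass--Burdzy flows and the first burglar of a perturbed reflecting Brownian motion. We keep their normalization of the occupation field, which was modified in \cite{Wang}, and we also treat the occupation field with no auxiliary randomness added.
\end{abstract}

\section{Introduction}

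Fix $\lambda\in\{-1,0,1\}$, and let $X$ be a continuous semimartingale with $X_0=0$ and $\langle X\rangle_t=t$. The Bass--Burdzy flow driven by $X$ consists of the solutions of
\begin{equation}\label{eq:flow}
\cR_t(x)=x+X_t+\lambda\int_0^t\ind_{\{\cR_s(x)>0\}}\dd s,\qquad t\ge0,\ x\in\bR.
\end{equation}
Each $\cR_t$ is an increasing homeomorphism of $\bR$, and we study $Y_t:=\cR_t^{-1}(0)$. Let $L_t^x$ be the semimartingale local time at $0$ of $\cR(x)$. For the drivers considered below, $Y$ has the bicontinuous occupation density
\[
\rho(t,x)=\kappa(L_t^x),\qquad \kappa(\ell):=\int_0^\ell e^{\lambda u}\dd u .
\]

The flow was introduced in \cite{BB} for $\lambda=\pm1$ and $X_t=\beta_t+\delta t$, with $\beta$ a Brownian motion. Depending on the parameters, $Y$ is transient, is recurrent, or converges to a finite point at which the flow bifurcates. Hu and Warren \cite{HW} found the laws of the profiles $x\mapsto L^x_T$ at natural stopping times. When $\lambda=0$ and $Y=-X$ is a perturbed reflecting Brownian motion, A\"id\'ekon, Hu and Shi \cite{AHS} showed that the profiles solve equations driven by one white noise. Wang \cite[Theorem 1.5]{Wang} proved such a representation for $\lambda=\pm1$ and
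\begin{equation}\label{eq:PDBM}
X_t=\beta_t+\delta t+\Big(1-\frac1\mu\Big)\sup_{s\le t}X_s,\qquad \delta\ge0,\ \mu>0 .
\end{equation}
His equation describes the profile to the right of the current position, and the left side is treated in the recurrent regime \cite[Theorem 1.6]{Wang}. The condition $\delta\ge0$ excludes both bifurcation and escape of $Y$ to $+\infty$.

\paragraph{Ray--Knight theorems}
Let $b:\bR_+\times\bR\to\bR$ and $\theta:\bR\to\bR$ be bounded Borel functions, with $\theta\ge\theta_0$ for some $\theta_0\in(0,1]$. Write $\uY$ and $\oY$ for the running minimum and maximum of $Y$. We consider drivers that satisfy
\begin{equation}\label{eq:X}
X_t=\beta_t+\int_0^t b(\rho(s,Y_s),Y_s)\dd s+\int_{\uY_t}^0(1-\theta(y))\dd y-\int_0^{\oY_t}(1-\theta(y))\dd y .
\end{equation}
Since $\uY_t=-\sup_{s\le t}X_s$, equation \eqref{eq:PDBM} is the case $b\equiv\delta$, $\theta=1/\mu$ on $(-\infty,0)$ and $\theta=1$ on $[0,\infty)$. Positivity of $\theta$ is needed: with $b=0$, replacing $1/\mu$ by a nonpositive number would force $\beta\le0$. Set
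\[
\gamma(y):=\theta(y)\ind_{\{y<0\}}+(1-\theta(y))\ind_{\{y\ge0\}},\qquad c(\ell,y):=\gamma(y)-\int_0^{\kappa(\ell)}b(u,y)\dd u .
\]
Given a white noise $\cW$ on $\bR_+\times\bR$, the \emph{line} $S=S_{a,x}$ from $(a,x)\in\bR_+\times\bR$ is the strong solution of
\begin{align}
S^y&=a-2\int_x^y\cW([0,\kappa(S^z)],\dd z)+2\int_x^y c(S^z,z)\dd z, &y\ge x,\label{eq:fwd}\\
S^y&=a+2\int_y^x\cW([0,\kappa(S^z)],\widehat\dd z)+2\int_y^x\big(e^{\lambda S^z}-c(S^z,z)\big)\dd z, &y\le x,\label{eq:bwd}
\end{align}
where $\widehat\dd z$ indicates an It\^o integral with $z$ decreasing. The \emph{forward line} \eqref{eq:fwd} is absorbed at its first zero in $[0,\infty)$, and the \emph{backward line} \eqref{eq:bwd} at its first zero in $(-\infty,0]$. A line that explodes is equal to $+\infty$ from then on. Let
\[
\tau_a(x):=\inf\{t\ge0:Y_t=x,\ L_t^x\ge a\}.
\]
For $a>0$ this is a.s.\ the usual inverse local time, and $\tau_0(x)$ is the hitting time of $x$.

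\begin{theorem}\label{thm:rk}
Equation \eqref{eq:X} has a weak solution, which is unique in law. For any solution, define the white noise $\cW$ by \eqref{eq:W}.
\begin{enumerate}[(i)]
\item For every $(a,x)$, almost surely, $L^y_{\tau_a(x)}\le S_{a,x}^y$ for all $y\in\bR$, with equality for all $y$ if $\tau_a(x)<\infty$. Moreover,
\begin{equation}\label{eq:area}
\tau_a(x)=\int_\bR\kappa(S_{a,x}^y)\dd y\quad\text{in }[0,\infty],
\end{equation}
and $\tau_a(x)$ is finite if and only if both halves of $S_{a,x}$ are absorbed.
\item Almost surely, for all $t\in[0,\infty]$ and all $y$ with $\limsup_{s\to t}Y_s<y<\oY_t$, the profile $(L_t^z:z\ge y)$ coincides with the forward line from some rational point. The symmetric statement holds on the left, with backward lines.
\item The process $(Y,X,\beta)$ is a measurable function of $\cW$.
\end{enumerate}
\end{theorem}

For the driver \eqref{eq:PDBM} we recover the equations of \cite[Theorems 1.5 and 1.6]{Wang}, the one for $L_\infty$ coming from (ii). In general, given $\tau_a(x)<\infty$, the two halves of the profile are independent diffusions conditioned to be absorbed. This conditioning is nontrivial on both sides in the bifurcating regime.

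\paragraph{Transience, recurrence and bifurcation}
Suppose that $\lambda=\pm1$ and that $(b,\theta)$ takes a constant value $(b_\pm,\theta_\pm)$ on each half-line $\{\pm y>0\}$. Put
\[
(\nu_+,\nu_-):=(-b_+,\,1+b_-)\ \text{ if }\lambda=1,\qquad (\nu_+,\nu_-):=(1-\theta_+-b_+,\,b_--\theta_-)\ \text{ if }\lambda=-1 .
\]
Let $A_+,A_-$ be independent, with $e^{-A_\pm}\sim\mathrm{beta}(\nu_\pm,\theta_\pm)$ if $\nu_\pm>0$, and $A_\pm=\infty$ otherwise.

\begin{theorem}\label{thm:regimes}
The variable $L_\infty^0$ has the law of $A_+\wedge A_-$.
\begin{enumerate}[(i)]
\item Suppose $\max(\nu_+,\nu_-)\le0$. Then a.s.\ $Y$ oscillates between $-\infty$ and $+\infty$ if $\lambda=-1$, and $Y_t\to0$ if $\lambda=1$.
\item Suppose $\max(\nu_+,\nu_-)>0$. Then a.s.\ $Y_t\to Y_\infty\in[-\infty,\infty]\setminus\{0\}$, and $\bP(Y_\infty>0)=\bP(A_+<A_-)$. On $\{\pm Y_\infty>0\}$, the limit is a.s.\ finite if $\lambda=1$ and $\nu_\pm<1$, and a.s.\ infinite otherwise.
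\end{enumerate}
\end{theorem}

This extends \cite[Proposition 1.4]{Wang}. A regime absent from \cite{BB,HW,Wang} appears already for a constant drift $\delta$: if $\lambda=-1$ and $\theta_-<\delta<1-\theta_+$, then $Y$ escapes to each of $\pm\infty$ with positive probability.

\paragraph{Conditioning a process on its occupation field}
The law of a Brownian path given its local times was found by Warren and Yor \cite{WY}, and Warren \cite{Warren} related it to \eqref{eq:flow}. Let now $\fM_t=|B_t|-\mu L_B(t,0)$ be a perturbed reflecting Brownian motion (PRBM), where $\mu>0$ and $L_B$ is the local time of the Brownian motion $B$. Let $\ell_t(r)$ be the local times of $\fM$, let $\tau:=\inf\{t:\ell_t(0)>1\}$, and let $t^*$ be the time of the minimum of $\fM$ on $[0,\tau]$. For $d\ge0$, set
\begin{equation}\label{eq:R}
R(r):=\ell_\tau(r)+\ind_{\{r\ge0\}}\widetilde R(r),
\end{equation}
where $\widetilde R$ is an independent squared Bessel process of dimension $d$ (written $\mathrm{BESQ}^d$) started at $0$. The first burglar is defined by
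\[
Z^{(1)}_{C(t)}:=\int_0^{\fM_t}\frac{\dd r}{R(r)},\qquad C(t):=\int_0^t\frac{\dd s}{R(\fM_s)^2}.
\]
Call $t$ an \emph{exhaustion time} if $\ell_t(\fM_t)=R(\fM_t)$. Let $\sigma\le t^*$ be the first one, and put $t_{\max}:=C(\sigma)$. For $\lambda=1$, let $\zeta(t):=\int_0^t(1+\rho(s,Y_s))^{-2}\dd s$ and $\widehat Y:=Y_{\zeta^{-1}(\cdot)}$.

The field used in \cite{AHSJ}, that of a two-sided PRBM, corresponds to $d=2/\mu$. It is proved in \cite[Theorem III]{AHSJ} that the burglar of the time-reversed path, stopped when its local time reaches $1$, is a process $\widehat Y$. The authors conjectured that $Z^{(1)}$ is similarly related to some perturbed flow. Wang \cite[Theorem 1.3]{Wang} proved this after replacing $2/\mu$ by $2$. We treat every $d$.

\begin{theorem}\label{thm:burglar}
Let $\mu>0$ and $d\ge0$. The process $(Z^{(1)}_t:t<t_{\max})$ is independent of $R$. It has the law of $(\widehat Y_t:t<\zeta(\infty))$ for $\lambda=1$ and
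\begin{equation}\label{eq:Xd}
X_t=\beta_t+\Big(\frac d2-1\Big)\int_0^t\ind_{\{\cR_s(0)<0\}}\dd s+\Big(1-\frac1\mu\Big)\sup_{s\le t}X_s .
\end{equation}
If $d\ge2$, then $\sigma=t^*$ a.s. If $d<2$, then $\bP(\sigma=t^*)=\Gamma(2-\frac d2)\Gamma(1+\frac1\mu)/\Gamma(2-\frac d2+\frac1\mu)$.
\end{theorem}

The case $d=2/\mu$ answers the question of \cite{AHSJ} in its original normalization. The case $d=0$ conditions $\fM$ on its own occupation field. The path $\widehat Y$ determines $Y$, hence $X$, so the drift in \eqref{eq:Xd} cannot be replaced by a constant unless $d=2$.

A single flow cannot describe the path beyond $\sigma$, because the local times $1-e^{-L}$ of $\widehat Y$ stay below $1$. The rest of the path is covered by restarting. For $s<\tau$, put $\eta_s(r):=\int_{\fM_s}^r\dd z/(R(z)-\ell_s(z))$ on the component of $\{R>\ell_s\}$ containing $\fM_s$, and $\eta_s:=-\infty$ to the left of that component.

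\begin{theorem}\label{thm:restart}
Fix $s\ge0$ and work on $\{s<\tau\}$. The first exhaustion time $\sigma_s\ge s$ is a.s.\ larger than $s$. Given $R$ and $(\fM_t:t\le s)$, the process $(\eta_s(\fM_t):s\le t<\sigma_s)$, run with the clock $\int_s^t(R(\fM_v)-\ell_v(\fM_v))^{-2}\dd v$, has the law of $(Y_t:t\ge0)$ for $\lambda=1$ and
\[
b(y)=\Big(\frac d2-1\Big)\ind_{\{y>\eta_s(0)\}},\qquad \theta(y)=1+\Big(\frac1\mu-1\Big)\ind_{\{y<\eta_s(\min_{[0,s]}\fM)\}} .
\]
\end{theorem}

Thus the whole conditioned path on $[0,\tau]$ is described by Bass--Burdzy flows, outside a closed set of times of measure zero. We do not give entrance laws at the exhaustion times. Both theorems follow from Proposition \ref{p:dis}, which allows an arbitrary $\theta$.

\paragraph{Method and related work}
The definition of $\cW$ is taken from \cite{AHS,Wang}. The proofs there rely on excursion filtrations. We use instead that the noise is still white outside the region explored by $Y$, as for the local sets of the Gaussian free field \cite{Dub,SS}. Where a forward line lies above a profile, the gap between them behaves like a $\mathrm{BESQ}^0$ to the right of $Y$, so it cannot open. To the left of $Y$ it behaves like a $\mathrm{BESQ}^2$, so it cannot close. Gaps between squared Bessel flow lines are studied in \cite{AWY}, and dual equations of the form \eqref{eq:bwd} in \cite{Yu}.

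Recovering a path from its lines is an idea of T\'oth and Werner \cite{TW}. The splitting of the noise in Section \ref{s:burglar} is that of \cite{AHSJ}. For the unperturbed case, Dremaux \cite{Dre} constructs burglars for all times from a flow whose drift depends on the side of a target point; see also \cite{LST}. That setting corresponds to $\theta\equiv1$ and $d_+=d_-$ in Proposition \ref{p:dis}. For $\lambda=b=0$ and $\theta=\theta_\pm$, equation \eqref{eq:X} defines the doubly perturbed Brownian motion \cite{CPY,CD,PW}, for which pathwise uniqueness is known. For general \eqref{eq:X} we prove only uniqueness in law.

\paragraph{Organization}
Section \ref{s:prelim} constructs the driver and recalls facts on white noise. Section \ref{s:noise} compares lines with profiles. Theorems \ref{thm:rk} and \ref{thm:regimes} are proved in Section \ref{s:rk}, and Theorems \ref{thm:burglar} and \ref{thm:restart} in Section \ref{s:burglar}. Appendix \ref{s:app} establishes the regularity of the flow.

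\paragraph{Notation}
We write $(\rB_t)$ for the filtration in which $\beta$ is a Brownian motion, and $x^\pm=\max(\pm x,0)$. The region explored by time $t$ is $D_t:=\{(\ell,y):0\le\ell\le\rho(t,y)\}$. Filtrations are augmented in the usual way. Standard facts of stochastic calculus can be found in \cite{RY}.

\section{Preliminaries}\label{s:prelim}

\subsection{Bass--Burdzy flow with a perturbed driver}

The following statement is proved in Appendix \ref{s:app}. For the drivers of \cite{BB,HW,Wang} it is due to those papers.

\begin{proposition}\label{p:flow}
Let $X=\beta+V$, where $V$ is continuous, adapted, of finite variation, and $V_0=0$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:flow} has a pathwise unique adapted solution for each $x$. These solutions have a bicontinuous version for which every $\cR_t$ is an increasing homeomorphism. The process $Y$ is continuous, spends zero time at every point, and
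\begin{equation}\label{eq:ext}
\uY_t=-\sup_{s\le t}X_s,\qquad \oY_t=\sup_{s\le t}(-X_s-\lambda s).
\end{equation}
\item If a.s.\ $|\dd V|$ charges none of the sets $\{s:Y_s=x\}$, then $L$ has a bicontinuous version, $\kappa(L)$ is the occupation density of $Y$, and $\partial_x\cR_t(x)=e^{\lambda L_t^x}$.
\end{enumerate}
\end{proposition}

The images of $|\dd\uY|$ and $\dd\oY$ under $s\mapsto Y_s$ are restrictions of Lebesgue measure. So (ii) applies whenever $V$ is a Lipschitz process plus the last two terms of \eqref{eq:X}. A weak solution of \eqref{eq:X} is a process $X$ of this form whose Lipschitz part has derivative $b(\rho(s,Y_s),Y_s)$.

\begin{proposition}\label{p:exist}
Equation \eqref{eq:X} has a weak solution.
\end{proposition}

\begin{proof}
By Girsanov's theorem on the canonical space, we may assume $b=0$. Put $U^-:=-\uY-X\ge0$ and $U^+:=\oY+X+\lambda t\ge0$. By \eqref{eq:ext}, $\uY$ moves only when $U^-=0$, and $\oY$ only when $U^+=0$. For any driver as in Proposition \ref{p:flow},
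\begin{equation}\label{eq:width}
U^-_t+U^+_t=\oY_t-\uY_t+\lambda t=\cR_t(\oY_t)-\cR_t(\uY_t)>0,\qquad t>0 .
\end{equation}

We first show that any solution satisfies, for $s<t$,
\begin{equation}\label{eq:mod}
(\oY-\uY)_t-(\oY-\uY)_s\le(2+\theta_0^{-1})\,\omega,\qquad \omega:=\sup_{u,v\in[s,t]}|\beta_u-\beta_v|+|\lambda|(t-s).
\end{equation}
On a subinterval where $\oY$ is constant, $\dd U^-=-\dd\beta+\theta(\uY)|\dd\uY|$. Looking at the last zero of $U^-$, we see that $\uY$ varies there by at most $\omega/\theta_0$. The symmetric bound also holds, so we may assume that both $U^\pm$ vanish somewhere in $[s,t]$. Let $v_\pm$ be their last zeros, say with $v_+\le v_-$. Between $v_+$ and the next zero of $U^-$ both extrema are constant, so $(U^-+U^+)_{v_+}=U^-_{v_+}\le\omega$. By the first equality in \eqref{eq:width}, $\oY-\uY$ increases by at most $2\omega$ on $[s,v_+]$. On $[v_+,t]$ the maximum is constant, and \eqref{eq:mod} follows.

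Now replace $\theta$ by $1$ on $[-\varepsilon,\varepsilon]$. Then $X=\beta$ is a solution until $Y$ reaches $\pm\varepsilon$. Starting from a stopping time $T$ with $U_T^+>0$, we keep $\oY$ frozen and define $\uY$ by
\[
\int_{\uY_t}^{\uY_T}\theta(y)\dd y=\Big(\sup_{T\le v\le t}(\beta_v-\beta_T)-U_T^-\Big)^+ .
\]
This gives a solution until $U^+$ vanishes. At that time $U^->0$ by \eqref{eq:width}, and we exchange the roles of the two extrema. Suppose that the switching times accumulate at a finite time. By \eqref{eq:mod}, $X$ extends to that time as $\beta$ plus a continuous process of finite variation. Both $U^\pm$ vanish there, contradicting \eqref{eq:width}. So the solution is global.

By \eqref{eq:mod}, the laws of $(\beta,\uY,\oY,X)$ are tight as $\varepsilon\to0$. The identities \eqref{eq:X} and \eqref{eq:ext} pass to any limit point, and $\beta$ remains a Brownian motion in the joint filtration.
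\end{proof}

Fix a solution from now on. We record four elementary facts.

\smallskip\noindent\emph{Occupation.} For Borel $g\ge0$ and $t\le\infty$, a monotone class argument gives
\begin{equation}\label{eq:occ}
\int_0^tg(\rho(s,Y_s),Y_s)\dd s=\int_{D_t}g(\ell,y)\dd\ell\,\dd y .
\end{equation}

\noindent\emph{Density.} For $s<t$, the set $\{x:L_t^x>L_s^x\}$ is open and nonempty. Hence $\tau_a(x)\in(s,t)$ for some rational $(a,x)$. The same is true for any dense set of levels $x$, with a dense set of heights $a$ at each level.

\smallskip\noindent\emph{Immediate increase.} Let $T$ be a stopping time with $Y_T=x$ and $L_T^x>0$. Then $\uY_T<x<\oY_T$, so for a while $\cR(x)$ is a Brownian motion with bounded drift started from $0$. Therefore $L^x$ a.s.\ increases immediately after $T$.

\smallskip\noindent\emph{Symmetry.} The flow $-\cR_t(-x)$ is driven by $-X_t-\lambda t$. This driver solves \eqref{eq:X} with data $-\beta$, $-\lambda-b(\ell,-y)$ and $\theta(-y)$. The transformation changes $Y$ into $-Y$, reflects the noise \eqref{eq:W} and changes its sign, and exchanges \eqref{eq:fwd} with \eqref{eq:bwd}. It is therefore enough to prove statements about forward lines.

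\begin{lemma}\label{l:profile}
For a finite stopping time $T$ and $y_1<y_2$, almost surely,
\begin{multline}\label{eq:profile}
L_T^{y_2}-L_T^{y_1}=-2\int_0^T\ind_{\{y_1\le Y_s<y_2\}}\dd\beta_s-2\int_{y_1}^{y_2}\!\int_0^{\rho(T,z)}b(\ell,z)\dd\ell\,\dd z\\
+2\int_{y_1}^{y_2}\ind_{\{\uY_T<z<\oY_T\}}\big(\gamma(z)-e^{\lambda L_T^z}\ind_{\{z<Y_T\}}\big)\dd z .
\end{multline}
\end{lemma}

\begin{proof}
Since $\cR_s(y)\le0$ exactly when $Y_s\ge y$, Tanaka's formula reads
\begin{equation}\label{eq:tanaka}
\tfrac12L_t^y=\cR_t(y)^--y^-+\int_0^t\ind_{\{Y_s\ge y\}}\dd X_s,\qquad\text{where}\quad\cR_t(y)^-=\int_y^{y\vee Y_t}e^{\lambda L_t^z}\dd z .
\end{equation}
Subtract the formulas for $y_2$ and $y_1$, and use \eqref{eq:occ} for the drift. The contribution of the two perturbation terms to $\int_0^T\ind_{\{y_1\le Y_s<y_2\}}\dd X_s$ is $\int_{y_1}^{y_2}(1-\theta(z))(\ind_{\{\uY_T<z<0\}}-\ind_{\{0<z<\oY_T\}})\dd z$. For $z<\uY_T$, the contributions of $\cR_T(y)^-$ and $y^-$ cancel.
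\end{proof}

\subsection{Stochastic integral with respect to a white noise}

Let $\rF_y$ be generated by a white noise $\cW$ restricted to $\bR_+\times(-\infty,y]$. For predictable, locally bounded $f,f'\ge0$, the integrals $\int\cW([0,f_z],\dd z)$ and $\int\cW([0,f'_z],\dd z)$ are continuous local martingales with covariation $\int(f_z\wedge f'_z)\dd z$; see \cite[Chapter 2]{Walsh}. In particular, if $\int|f^n_z-f_z|\dd z\to0$ in probability, the integrals converge in probability.

The drift in \eqref{eq:fwd} is locally Lipschitz in $S$, uniformly in $z$. The noise coefficient satisfies $\|\ind_{[0,\kappa(s)]}-\ind_{[0,\kappa(s')]}\|_{L^2}^2=|\kappa(s)-\kappa(s')|$. The Yamada--Watanabe argument therefore applies; see \cite[Section 2]{DL} for the white noise version, whose proofs are unaffected by a bounded Borel dependence of the drift on $z$. It gives a pathwise unique strong solution up to explosion, which is nondecreasing in the initial value and in the drift. Forward lines stay nonnegative on $(-\infty,0]$ because $\gamma>0$ there. When $\lambda\le0$ the coefficients grow at most linearly, and lines do not explode.

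\section{White Noise and the Explored Region}\label{s:noise}

Let $\widetilde\cW$ be a white noise independent of $\rB_\infty$. For $g\in L^2(\bR_+\times\bR)$ and a finite stopping time $T$, set
\begin{equation}\label{eq:W}
\cW(g):=\int_0^\infty g(\rho(t,Y_t),Y_t)\dd\beta_t+\widetilde\cW(g\ind_{D_\infty^c}),\qquad \cW^T(g):=\cW(g)-\int_0^Tg(\rho(t,Y_t),Y_t)\dd\beta_t .
\end{equation}

\begin{lemma}\label{l:markov}
Given $\rB_T$, the variable $\cW^T(g)$ is centred Gaussian with variance $\int_{D_T^c}g^2$. In particular, $\cW$ is a white noise.
\end{lemma}

\begin{proof}
Write $g_t=g(\rho(t,Y_t),Y_t)$. By \eqref{eq:occ},
\[
\bE\big[e^{i\cW^T(g)}\,\big|\,\rB_\infty\big]=\exp\Big(i\int_T^\infty g_t\dd\beta_t+\frac12\int_T^\infty g_t^2\dd t\Big)\exp\Big(-\frac12\int_{D_T^c}g^2\Big).
\]
The first factor is the terminal value of a bounded martingale equal to $1$ at time $T$. Condition on $\rB_T$ and use linearity in $g$. The last statement is the case $T=0$.
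\end{proof}

Put $\rH_y:=\rB_T\vee\rF_y$. This $\sigma$-field is generated by $\rB_T$ and the restriction of $\cW^T$ to $\bR_+\times(-\infty,y]$. Hence $\cW^T$ is a martingale measure for $(\rH_y)$. The integral $\int\cW^T([0,f_z],\dd z)$ is an $\rH$-local martingale with bracket $\int(f_z-\rho(T,z))^+\dd z$.

\begin{lemma}\label{l:split}
Let $f\ge0$ be continuous and $\rF$-adapted, and let $y_1<y_2$. Almost surely on the event $E:=\{f\ge\rho(T,\cdot)\text{ on }[y_1,y_2]\}$,
\[
\int_{y_1}^{y_2}\cW([0,f_z],\dd z)=\int_0^T\ind_{\{y_1\le Y_s<y_2\}}\dd\beta_s+\int_{y_1}^{y_2}\cW^T([0,f_z],\dd z).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Cut $[y_1,y_2)$ into $n$ equal intervals $[z_k,z_{k+1})$, and let $U_n$ be the union of the rectangles $[0,\varepsilon+\lceil nf_{z_k}\rceil/n]\times[z_k,z_{k+1})$. The random set $U_n$ takes countably many values.

For each such value $U$, consider the event that $U$ contains $D_T\cap(\bR_+\times[y_1,y_2))$. On it, $\ind_U(\rho(s,Y_s),Y_s)=\ind_{\{y_1\le Y_s<y_2\}}$ for all $s\le T$. Two It\^o integrals agree a.s.\ on any event on which their integrands agree. So on this event
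\[
\cW(U)-\cW^T(U)=\int_0^T\ind_{\{y_1\le Y_s<y_2\}}\dd\beta_s .
\]
On $E$, the inclusion holds for $U=U_n$ when $n$ is large. The variables $\cW(U_n)$ and $\cW^T(U_n)$ are stochastic integrals of a step process that is predictable for both $\rF$ and $\rH$. They converge in probability to the integrals of $f+\varepsilon$. Finally let $\varepsilon\to0$.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{p:gap}
Let $S$ be the forward line from $(a,x)$ and $T$ a finite stopping time. Almost surely:
\begin{enumerate}[(i)]
\item if $Y_T=x$ and $L_T^x=a$, then $S^z\le L_T^z$ for all $z\ge x$, and $S$ is absorbed;
\item if $Y_T>x$, and either $L_T^x<a$ or $x<\uY_T$, then $S^z>L_T^z$ at $z=Y_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G^z:=S^z-L_T^z$ and $Q^y:=\int_x^y\cW^T([0,\kappa(S^z)],\dd z)$. We stop these processes when $S$ reaches a level $N>a$, and let $N\to\infty$ at the end. Combine \eqref{eq:fwd}, \eqref{eq:profile} and Lemma \ref{l:split}, first for rational endpoints and then by continuity. On every interval of $[x,\oY_T]$ where $G\ge0$ and $S$ is not yet absorbed, we obtain
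\begin{equation}\label{eq:gap}
\dd G^z=-2\,\dd Q^z+2\big(h(z)-k(z)\big)\dd z,\qquad \dd\langle Q\rangle^z=e^{\lambda L_T^z}\kappa(G^z)\dd z .
\end{equation}
Here $k(z):=\int_{\rho(T,z)}^{\kappa(S^z)}b(\ell,z)\dd\ell$, and
\[
h(z):=\theta(z)\ \text{ if }z<\uY_T,\qquad h(z):=e^{\lambda L_T^z}\ \text{ if }\uY_T<z<Y_T,\qquad h(z):=0\ \text{ if }Y_T<z<\oY_T .
\]
On such intervals $L_T\le S\le N$. So $|k|\le CG$ and $\dd\langle Q\rangle\le CG\,\dd z$, for a deterministic constant $C=C(N)>0$. The process $G$ is continuous and $\rH$-adapted, and $\uY_T,Y_T,\oY_T$ are $\rH_x$-measurable.

(i) Let $A:=\{Y_T=x,L_T^x=a\}\in\rH_x$ and $\xi:=\oY_T\wedge\inf\{z\ge x:S^z=N\}$. Choose $C^2$ functions $\phi_n$ that vanish on a neighbourhood of $(-\infty,0]$ and satisfy
\[
0\le\phi_n'\le1,\qquad 0\le\phi_n''(r)\le\frac2{nr}\ \ (r>0),\qquad \phi_n(r)\to r^+ .
\]
If $\phi_n=0$ on $(-\infty,2\varepsilon]$, apply It\^o's formula to $\phi_n(G)$ between the successive passages of $G$ from $2\varepsilon$ down to $\varepsilon$. There are locally finitely many, and \eqref{eq:gap} holds along each of them with $h=0$. This gives
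\[
\bE\big[\ind_A\phi_n(G^{y\wedge\xi})\big]\le2C\int_x^y\bE\big[\ind_A(G^{z\wedge\xi})^+\big]\dd z+\frac{4C(y-x)}n .
\]
Letting $n\to\infty$ and using Gronwall's lemma, we get $G\le0$ on $[x,\xi]$. Since $L_T$ is bounded, $\xi=\oY_T$ for large $N$. As $L_T$ vanishes at $\oY_T\ge0$, the line is absorbed at or before $\oY_T$.

(ii) Put $z_0:=x\vee\uY_T$. We first show that $G^{z_0}>0$, unless $S$ reaches $N$ earlier. This is the hypothesis if $z_0=x$. If $x<z_0$, then $G=S$ on $[x,z_0]\subset(-\infty,0]$, and \eqref{eq:gap} holds on this whole interval. Let
\[
w(z):=\big((1+\varepsilon)e^{2C(z_0-z)}-1\big)^{-1},\qquad\text{so that}\quad w'=2C(w^2+w).
\]
By It\^o's formula, $\exp(-w(z)S^z+2\theta_0\int_x^zw)$ is a local supermartingale on $[x,z_0]$, since its drift coefficient divided by its value is at most $S^z(-w'+2Cw+2Cw^2)=0$. Hence
\[
\bP\big(S^{z_0}=0,\ \textstyle\sup_{[x,z_0]}S<N\,\big|\,\rB_T\big)\le\exp\big(-2\theta_0\int_x^{z_0}w\big),
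\]
and the right-hand side tends to $0$ with $\varepsilon$.

On $[z_0,Y_T]$, up to the first zero of $G$, equation \eqref{eq:gap} gives
\[
\dd\log G^z=-\frac{2\,\dd Q^z}{G^z}+2\Big(e^{\lambda L_T^z}\,\frac{G^z-\kappa(G^z)}{(G^z)^2}-\frac{k(z)}{G^z}\Big)\dd z .
\]
The drift is bounded because $\kappa(r)=r+O(r^2)$, and $\log G\le\log N$. The local martingale part is therefore bounded above, so it converges to a finite limit. Thus $G$ does not vanish on $[z_0,Y_T]$ before $S$ reaches $N$. Letting $N\to\infty$, either $G^{Y_T}>0$ or $S$ has exploded by level $Y_T$. Both cases give (ii).
\end{proof}

\section{Proof of the Ray--Knight Theorems}\label{s:rk}

\begin{proof}[Proof of Theorem \ref{thm:rk}]
Existence is Proposition \ref{p:exist}.

(i) Write $S=S_{a,x}$. Let $y>x$ and $a'>0$ be rational, with $a'<L^y_{\tau_a(x)}$. Then $\tau_{a'}(y)$ is finite and smaller than $\tau_a(x)$. At that time, either $Y$ has not yet visited $x$, or $L^x<a$. Proposition \ref{p:gap}(ii), applied to the times $\tau_{a'}(y)\wedge n$, yields $S^y>a'$. By continuity, $L^y_{\tau_a(x)}\le S^y$ for all $y\ge x$.

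On $\{\tau_a(x)<\infty\}$, Proposition \ref{p:gap}(i) applied to the times $\tau_a(x)\wedge n$ gives the reverse inequality and the absorption. The side $y\le x$ follows by symmetry.

We have $\tau_a(x)=\int\kappa(L^y_{\tau_a(x)})\dd y$. If this is finite, \eqref{eq:area} follows from the equality just proved. If it is infinite, \eqref{eq:area} follows from the inequality. Finally, if both halves of $S$ are absorbed, the integral in \eqref{eq:area} is finite.

(ii) Work on the event that (i) holds for all rational points. Let $s<t$ be the last visit of $Y$ to $y$ before $t$. Then $Y<y$ on $(s,t)$. By density, $\tau_a(x)\in(s,t)$ for some rational $(a,x)$, and necessarily $x<y$. On $[y,\infty)$ we have $L_t=L_{\tau_a(x)}=S_{a,x}$.

(iii) By \eqref{eq:area}, the times $\tau_a(x)$ for rational $(a,x)$ are functions of $\cW$, through maps that depend only on $(\lambda,b,\theta)$. The finite ones are dense in $\bR_+$, and $Y_{\tau_a(x)}=x$. So they determine $Y$. Then $X_t=-Y_t-\lambda\int_0^t\ind_{\{Y_s<Y_t\}}\dd s$ by \eqref{eq:flow}, and $\beta$ is recovered from \eqref{eq:X}. Since the law of $\cW$ is the same for all solutions, uniqueness in law follows.
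\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regimes}]
Let $A_+(x)$ be the supremum of the rationals $a>0$ for which the forward line from $(a,x)$ is absorbed, with $\sup\emptyset=0$. Define $A_-(x)$ likewise with backward lines. These two variables depend on disjoint parts of $\cW$, so they are independent. Theorem \ref{thm:rk}(i) and the monotonicity of lines give
\[
L_\infty^x=A_+(x)\wedge A_-(x).
\]
On $\bR_+$, forward lines have generator $2\kappa\,\partial^2+2(1-\theta_+-b_+\kappa)\partial$. Its scale function $\mathsf s$, with $\mathsf s(0)=0$, has derivative $(1-e^{-a})^{\theta_+-1}e^{-\nu_+a}$. The boundary $0$ is accessible since $\theta_+>0$. For $x\ge0$, the absorption probability from $(a,x)$ is thus $1-\mathsf s(a)/\mathsf s(\infty)$, so $A_+(x)$ has the law of $A_+$. By symmetry, $A_-(x)$ has the law of $A_-$ for $x\le0$. This gives the law of $L^0_\infty$.

We claim that
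\begin{equation}\label{eq:side}
\limsup_{t\to\infty}Y_t\le x\quad\text{a.s.\ on }\{A_-(x)<A_+(x)\},
\end{equation}
together with the symmetric statement. Take a rational $a$ between $A_-(x)$ and $A_+(x)$. Then $\tau_a(x)=\infty$, so $L_\infty$ is dominated on $[x,\infty)$ by an absorbed line. Hence $\oY_\infty$, $L^x_\infty$ and the total time spent above $x$ are finite. By \eqref{eq:tanaka}, $\cR_t(x)^-$ converges. Its limit is $0$, because the time spent above $x$ is finite. Since $L_\infty$ is bounded on $[x,\infty)$, the second formula in \eqref{eq:tanaka} yields \eqref{eq:side}.

We also need to know when backward lines explode in $(0,\infty)$. They never do if $\lambda=-1$. If $\lambda=1$, It\^o's formula shows that $e^{-S}$ is there a Jacobi diffusion with generator $2v(1-v)\partial^2+2(\nu_+(1-v)-\theta_+v)\partial$. By Feller's test, it never hits $0$ if $\nu_+\ge1$. If $\nu_+<1$, it hits $0$ in a.s.\ finite time, and this time tends to $0$ in probability with the starting point.

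(i) If $\lambda=-1$, no line explodes and all lines are absorbed. So $L_\infty^x=\infty$ for every rational $x$, and $Y$ oscillates. If $\lambda=1$ and $x>0$, then $A_+(x)=\infty$, while $A_-(x)<\infty$ by the preceding paragraph. Thus \eqref{eq:side} gives $\limsup Y\le0$. By symmetry, $\liminf Y\ge0$.

(ii) One of $A_\pm(0)$ is finite and atomless, so they are a.s.\ distinct. By symmetry it suffices to work on $\{A_+(0)<A_-(0)\}$ and to assume $\nu_+>0$. On this event $\liminf Y\ge0$. For each rational $x>0$, the variable $A_+(x)$ is finite and atomless, hence differs from $A_-(x)$. So $\limsup Y\le x$ or $\liminf Y\ge x$. Therefore $Y$ converges in $[0,\infty]$.

If $L_\infty^x<\infty$ for a rational $x$, then $L_\infty\le S_{a,x}$ for rational $a>L_\infty^x$. In that case $Y$ spends finite time in every compact interval on which $S_{a,x}$ is finite. Taking $x=0$ excludes $Y_\infty=0$. If backward lines do not explode in $(0,\infty)$, taking $x>Y_\infty$ excludes $0<Y_\infty<\infty$.

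The remaining case is $\lambda=1$, $\nu_+<1$. There $\bP(\tau_0(x)<\infty)$ is at most the probability that the backward line from $(0,x)$ does not explode in $(0,x)$. This tends to $0$ as $x\to\infty$, so $\oY_\infty<\infty$.
\end{proof}

\section{Connection to the Burglar}\label{s:burglar}

\subsection{A general disintegration}

In this subsection, $\fM$ denotes the process $Y$ for $\lambda=0$, $b=0$ and an arbitrary $\theta$. We write $\ell$ for its local times, $\cW$ for its noise, and $t_p$ for its time $\tau_a(r)$ when $p=(a,r)$. A forward line started at a level $r\ge0$ is dominated, until absorption, by a $\mathrm{BESQ}^{2-2\theta_0}$. The same holds for a backward line started at a level $r\le0$. These lines therefore tend to $0$ uniformly as their initial height decreases to $0$. It also follows that all lines are absorbed, so every $t_p$ is a.s.\ finite.

Fix $a_0>0$ and $r_0,d_+,d_-\in\bR$. Let $R$ solve \eqref{eq:fwd}--\eqref{eq:bwd} from $(a_0,r_0)$, with the constant $d_+$ added to the forward drift and $d_-$ to the backward drift. We stop $R$ at its first zeros $r_-<r_0<r_+$, which may be infinite, and set $R=0$ outside $(r_-,r_+)$. On the event $\{r_-<0<r_+\}$, define
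\[
\eta(r):=\int_0^r\frac{\dd z}{R(z)},\qquad \sigma:=\inf\{t:\ell_t(\fM_t)\ge R(\fM_t)\},\qquad \chi(t):=\int_0^t\frac{\dd s}{(R(\fM_s)-\ell_s(\fM_s))^2}.
\]
Note that $\sigma\le t_{(a_0,r_0)}$, and that $\ell_t<R$ on $(r_-,r_+)$ for $t<\sigma$.

The map $\eta$ sends $(r_-,r_+)$ onto $\bR$. Indeed, the bracket and the drift of $\log R$ are bounded by a multiple of $\int\dd r/R$. If this integral converged at $r_+$, then $R$ would have a finite positive limit there. That is impossible, whether $r_+$ is finite or not. The same argument applies at $r_-$.

\begin{proposition}\label{p:dis}
On $\{r_-<0<r_+\}$, we have $\chi(\sigma-)=\infty$ a.s. Given $R$, the process $(\eta(\fM_{\chi^{-1}(t)}):t\ge0)$ has the law of $Y$ for $\lambda=1$, with perturbation $\theta\circ\eta^{-1}$ and drift
\begin{equation}\label{eq:b}
b(y)=\Big(\frac{d_+}2-1\Big)\ind_{\{y>\eta(r_0)\}}-\frac{d_-}2\,\ind_{\{y<\eta(r_0)\}} .
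\end{equation}
\end{proposition}

\begin{proof}
Throughout the proof, $\kappa(\ell)=e^\ell-1$.

\smallskip\noindent\emph{Step 1: a noise independent of $R$.}
For $r\ge r_0$, let $\bar R:=R$ before $r_+$ and $\bar R:=1$ afterwards. By L\'evy's theorem,
\[
\cU([0,v],\dd r):=\bar R(r)^{-1/2}\,\cW([0,v\bar R(r)],\dd r),\qquad v\in[0,1],
\]
is a white noise whose increments after $r$ are independent of $\rF_r$. Let $B^+$ be the Brownian motion $\cU([0,1],\cdot)$. Up to $r_+$ we have $\dd R=-2\sqrt R\,\dd B^++(2\gamma+d_+)\dd r$, so $R$ is a function of $B^+$ on $[r_0,\infty)$. For $u\ge0$, put
\[
\cV([0,u],\dd r):=(1+u)\,\cU\big([0,\tfrac u{1+u}],\dd r\big)-u\,\cU([0,1],\dd r).
\]
The functions $f_u:=(1+u)\ind_{[0,u/(1+u)]}-u$ on $[0,1]$ satisfy $\int f_u=0$ and $\int f_uf_{u'}=u\wedge u'$. Hence $\cV$ is a white noise independent of $B^+$, and it is also a white noise for the filtration $\rF_r\vee\sigma(B^+)$.

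Make the same construction for $r\le r_0$, with $r$ decreasing. It gives $B^-$ and the other half of $\cV$, independently of the first half. We condition on $(B^+,B^-)$, so that $R$ and $\eta$ become deterministic, and we assume $r_-<0<r_+$. Then
\[
\cW'([0,u],\dd y):=R(r)^{-1/2}\,\cV([0,u],\dd r),\qquad y=\eta(r),
\]
is a white noise on $\bR_+\times\bR$. By Theorem \ref{thm:rk}(iii), it determines a process $Y$ with the parameters of the proposition, whose lines are driven by $\cW'$. We will prove that $Y_{\chi(t)}=\eta(\fM_t)$ for $t<\sigma$ and that $\chi(\sigma-)=\infty$.

\smallskip\noindent\emph{Step 2: lines are mapped to lines.}
Let $\mathcal P$ be the countable set of points $p=(a_p,r_p)$ with $a_p\in\mathbb Q$, $r_p\in r_0+\mathbb Q$ and $0<a_p<R(r_p)$. Say that a level $z$ is \emph{beyond} $p$ if $r_p$ lies between $r_0$ and $z$, endpoints included. On these levels, let $S_p$ be the line of $\fM$ from $p$. Put $\Lambda_p:=-\log(1-S_p/R)$ until $S_p$ meets $R$, and $\Lambda_p:=\infty$ afterwards.

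Consider the right of $r_0$, before this meeting and before absorption. Writing $S=S_p$, It\^o's formula gives
\[
\dd\log R=-\frac{2\,\cW([0,R],\dd r)}{R}+\frac{2\gamma+d_+-2}{R}\dd r,\qquad
\dd\log(R-S)=-\frac{2\,\cW((S,R],\dd r)}{R-S}+\frac{d_+-2}{R-S}\dd r .
\]
Subtract, and use $\kappa(\Lambda_p)=S/(R-S)$. The definitions of $\cU$ and $\cV$ extend to predictable upper limits by step approximation, so
\[
\dd\Lambda_p=-2R^{-1/2}\,\cV([0,\kappa(\Lambda_p)],\dd r)+\big(2\gamma-(d_+-2)\kappa(\Lambda_p)\big)\frac{\dd r}{R}.
\]
The stochastic integral is a limit of Riemann sums, so the equation persists under the conditioning. In the variable $y=\eta(r)$ it is \eqref{eq:fwd} for $\cW'$ and the parameters of the proposition.

On the left of $r_0$, the same computation gives the drift $2(1-\gamma)-(d_--2)\kappa(\Lambda_p)$, which is that of \eqref{eq:bwd} with $b=-d_-/2$. The absorption rules agree because $\eta(0)=0$. By pathwise uniqueness, $\Lambda_p\circ\eta^{-1}$ is, beyond $p$, the line of $Y$ from $(\bar p,\eta(r_p))$, where $\bar p:=-\log(1-a_p/R(r_p))$.

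Write $\tau_p:=\tau_{\bar p}(\eta(r_p))$ and $L_t(r):=L_t^{\eta(r)}$ for the process $Y$. For $t<\sigma$, write $L^\sharp_t(r):=-\log(1-\ell_t(r)/R(r))$. Theorem \ref{thm:rk}(i), applied to $Y$ and to $\fM$, shows that beyond $p$:
\begin{enumerate}[(a)]
\item $L_{\tau_p}\le\Lambda_p$, with equality if $\tau_p<\infty$;
\item $L^\sharp_t\le\Lambda_p$ when $t\le t_p$ and $t<\sigma$, with equality if $t=t_p<\sigma$.
\end{enumerate}

\noindent\emph{Step 3: points are visited in the same order.}
We claim that, for $p,q\in\mathcal P$,
\begin{equation}\label{eq:order}
\tau_q<\infty\ \text{ and }\ t_p<t_q\wedge\sigma\quad\Longrightarrow\quad\tau_p\le\tau_q .
\end{equation}
If $r_p$ is beyond $q$, then $\bar p=L^\sharp_{t_p}(r_p)\le\Lambda_q(r_p)=L_{\tau_q}(r_p)$, so $\tau_p\le\tau_q$. If $r_q$ is beyond $p$, then $L_{\tau_p}(r_q)\le\Lambda_p(r_q)=L^\sharp_{t_p}(r_q)<\bar q$, so $\tau_p<\tau_q$.

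By symmetry, it remains to treat $r_p<r_0<r_q$. Let $h:=\ell_{t_p}(r_0)<a_0$, and consider $o=(h',r_0)\in\mathcal P$ with $h'\downarrow h$. We check that $\ell_{t_o}\to\ell_{t_p}$ uniformly on $[r_0,\infty)$.
\begin{itemize}
\item If $h>0$, the immediate increase of $\ell(r_0)$ shows that $t_o$ decreases to the first visit to $r_0$ after $t_p$. Until that visit, $\ell$ does not change on $[r_0,\infty)$.
\item If $h=0$ and $r_0\ge0$, then $\ell_{t_p}\le\ell_{t_o}=S_o\to0$ uniformly on $[r_0,\infty)$.
\item The case $h=0$, $r_0<0$ cannot occur, since it would give $0<a_p\le S_o(r_p)\to0$.
\end{itemize}
As $\ell_{t_p}<R$ on $[r_0,r_q]$, we deduce that $\Lambda_o(r_q)\to L^\sharp_{t_p}(r_q)<\bar q$. For $h'$ close to $h$, (a) then gives $\tau_o<\tau_q<\infty$. Since $t_p<t_o$, (b) and (a) give $\bar p\le\Lambda_o(r_p)=L_{\tau_o}(r_p)$. Hence $\tau_p\le\tau_o$, and \eqref{eq:order} is proved.

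\smallskip\noindent\emph{Step 4: conclusion.}
Let $\tau_q<\infty$. By \eqref{eq:order} and the density of $\mathcal P$, we have $L^\sharp_t\le L_{\tau_q}$ for all $t<t_q\wedge\sigma$. The function $L_{\tau_q}$ is bounded and compactly supported in $(r_-,r_+)$. So before time $t_q\wedge\sigma$, the path $\fM$ stays in a compact subset of $(r_-,r_+)$, and $\ell_t/R$ stays bounded away from $1$. Therefore $t_q<\sigma$ and $L^\sharp_{t_q}\le L_{\tau_q}$.

Conversely, let $\tau_p<\tau_q$. Then $t_p<\sigma$ as well, and \eqref{eq:order} with $p$ and $q$ exchanged excludes $t_q<t_p$. It follows that $L_{\tau_q}\le L^\sharp_{t_q}$, so the two profiles are equal. By the occupation times formula,
\[
\chi(t_q)=\int\Big(\frac1{R-\ell_{t_q}}-\frac1R\Big)\dd r=\int\kappa(L^\sharp_{t_q})\,\dd\eta=\int\kappa(L_{\tau_q})\,\dd\eta=\tau_q .
\]
Moreover $Y_{\tau_q}=\eta(r_q)=\eta(\fM_{t_q})$. The finite times $\tau_q$ are dense in $\bR_+$, and both paths are continuous. This completes the proof.
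\end{proof}

For $r_0=0$, $d_\pm=0$ and $\theta=\theta_\pm$, the proposition gives the law of a doubly perturbed Brownian motion conditioned on its own occupation field, up to the first exhaustion time.

\subsection{Application to the PRBM}

\begin{proof}[Proof of Theorem \ref{thm:restart}]
By L\'evy's identity, $-\fM$ solves \eqref{eq:PDBM} with $\delta=0$. Condition on $(\fM_t:t\le s)$, with $s<\tau$. Then $\fM':=\fM_{s+\cdot}-\fM_s$ is a process of the previous subsection. Its perturbation equals $1/\mu$ to the left of $\min_{[0,s]}\fM-\fM_s$, and $1$ elsewhere. Put $r_0:=-\fM_s$ and $a_0:=1-\ell_s(0)$, which is a.s.\ positive. Then $T:=\tau-s$ is the time $t_{(a_0,r_0)}$ of $\fM'$. By Theorem \ref{thm:rk}, the profile $F$ of $\fM'$ at time $T$ is the line from $(a_0,r_0)$.

Let $R'$ be the field of the previous subsection for $\fM'$, with $d_-=0$ and $d_+=d$, but not stopped at $r_+$. On the left of $r_0$ it equals $F$. On the right of $r_0$ we have $\gamma=\ind_{(-\infty,0)}$, so $F$ solves \eqref{eq:fwd} even after absorption, and $R'\ge F$ by comparison. Lemma \ref{l:split}, applied to $f=R'$ and to $f=F$, gives
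\[
R'(r)-F(r)=-2\int_{r_0}^r\cW^T([0,R'(z)],\dd z)+d\,(r-r_0),\qquad r\ge r_0 .
\]
The integral is an $\rH$-local martingale with bracket $\int(R'-F)\dd z$. So $R'-F$ is a $\mathrm{BESQ}^d$ started from $0$ and independent of $\rB_T$. Comparing with \eqref{eq:R}, we may identify $R'$ with $(R-\ell_s)(\fM_s+\cdot)$, jointly with the path up to time $\tau$.

Between $r_0$ and $0$, the field $R'$ is a squared Bessel process of dimension at least $2$. Hence $r_-<0<r_+$ a.s., which gives $\sigma_s>s$. If $r_+<\infty$, then $F$ vanishes beyond $r_+$. By the strong Markov property of $\widetilde R$, the process $R'(r_++\cdot)$ is independent of the path up to time $\tau$ and of $R'$ on $(-\infty,r_+]$. Conditioning on it therefore has no effect, and Proposition \ref{p:dis} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:burglar}]
Take $s=0$ in Theorem \ref{thm:restart}. The parameters are $b=(\frac d2-1)\ind_{(0,\infty)}$, and $\theta=1/\mu$ on $(-\infty,0)$ and $1$ elsewhere. They do not depend on $R$, so the process $Y$ defined by $Y_{\chi(t)}=\eta(\fM_t)$ is independent of $R$. Since $Y_t>0$ exactly when $\cR_t(0)<0$, its driver is \eqref{eq:Xd}.

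The occupation density of $Y$ satisfies $1+\rho(\chi(t),\eta(r))=R(r)/(R(r)-\ell_t(r))$. Hence $\zeta(\chi(t))=C(t)$ for $t<\sigma$. It follows that $\zeta(\infty)=t_{\max}$ and $\widehat Y=Z^{(1)}$ on $[0,t_{\max})$.

Finally, $r_-=\fM_{t^*}$, so $\sigma=t^*$ if and only if $Y_t\to-\infty$. Apply Theorem \ref{thm:regimes} with $(\nu_-,\theta_-)=(1,1/\mu)$ and $(\nu_+,\theta_+)=(1-\frac d2,1)$. If $d\ge2$, the probability is $1$. If $d<2$, then $A_+$ is exponential with parameter $\nu_+$, and
\[
\bP(A_-<A_+)=\bE\big[e^{-\nu_+A_-}\big]=\frac{\Gamma(1+\nu_+)\,\Gamma(1+1/\mu)}{\Gamma(1+\nu_++1/\mu)} .\qedhere
\]
\end{proof}

\appendix
\section{Regularity of the flow}\label{s:app}

\begin{proof}[Proof of Proposition \ref{p:flow}]
Choose Lipschitz functions $f_n$, nonincreasing in $n$, bounded by $1$ in absolute value, and equal to $\lambda\ind_{(0,\infty)}$ outside $[-1/n,1/n]$. The solutions of $\cR^n=x+X+\int f_n(\cR^n)\dd s$ decrease to an adapted process $\cR$ for which $\cR-X$ is Lipschitz. This semimartingale has bracket $t$, so it spends zero time at $0$. By dominated convergence it solves \eqref{eq:flow}.

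Let $\cR,\cR'$ be any adapted solutions started from $x<x'$. Until $\Delta:=\cR'-\cR$ vanishes, set
\[
H_t:=\int_0^t\ind_{\{\cR_s\le0<\cR'_s\}}\frac{\dd s}{\Delta_s},\qquad \Phi_t:=\int_0^1(\cR_t+u\Delta_t)^+\dd u=\frac{(\cR_t'^+)^2-(\cR_t^+)^2}{2\Delta_t}.
\]
Since $\dd\Delta=\lambda\Delta\,\dd H$, we have
\begin{equation}\label{eq:H}
\Delta_t=(x'-x)e^{\lambda H_t},\qquad\int_0^t\ind_{\{\cR_s\le0<\cR'_s\}}\dd s=(x'-x)\,\kappa(H_t).
\end{equation}
It\^o's formula gives
\begin{equation}\label{eq:ito}
\tfrac12H_t=\Phi_t-\Phi_0-\int_0^t\frac{\cR_s'^+-\cR_s^+}{\Delta_s}\dd\cR_s-\int_0^t\frac{\cR_s'^+-\Phi_s}{\Delta_s}\dd\Delta_s ,
\end{equation}
where both integrands take values in $[0,1]$. Also $|\Phi_t-\Phi_0|\le|\cR_t-x|+|\Delta_t-\Delta_0|$ and $|\dd\Delta|\le\dd t$. Stop all processes when $t+|\beta_t|+\int_0^t|\dd V|$ reaches $N$. Then $H/2$ is at most a constant plus a martingale whose bracket is bounded by $N$. So $\sup_tH_t$ has all exponential moments, bounded uniformly in $x<x'$. In particular $\Delta$ never vanishes.

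Put $O_t(x):=\int_0^t\ind_{\{\cR_s(x)>0\}}\dd s$. By \eqref{eq:H}, after stopping,
\begin{equation}\label{eq:kol}
\bE\big[\sup\nolimits_t|O_t(x')-O_t(x)|^p\big]\le C_{N,p}|x'-x|^p,\qquad p\ge1 .
\end{equation}
Any solution from $x$ lies between the solutions from $x\pm\varepsilon$, so \eqref{eq:kol} gives pathwise uniqueness. By Kolmogorov's criterion, $O$ has a bicontinuous version, and so does $\cR_t(x)=x+X_t+\lambda O_t(x)$. This version is strictly increasing in $x$ on the rationals, hence everywhere. It is onto because $0\le O_t\le t$. Thus $Y$ is continuous.

The monotone function $x\mapsto\int_0^t\ind_{\{Y_s<x\}}\dd s$ agrees with the continuous function $O_t$ on the rationals, hence everywhere. So \eqref{eq:flow} holds for all $x$ simultaneously, and $Y$ spends no time at any point. Until it vanishes, $\cR_t(x)$ equals $x+X_t$ if $x<0$, and $x+X_t+\lambda t$ if $x>0$. This gives \eqref{eq:ext} and proves (i).

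For (ii), Tanaka's formula reads
\[
\tfrac12L_t^x=\cR_t(x)^+-x^+-\int_0^t\ind_{\{Y_s<x\}}(\dd\beta_s+\dd V_s+\lambda\,\dd s).
\]
The martingale term has a bicontinuous version, by \eqref{eq:kol}, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion. The other terms are bicontinuous by (i) and the hypothesis on $V$.

Let $x'\downarrow x$ in \eqref{eq:ito}. Then $\Phi\to\cR^+$, the first integrand tends to $\ind_{\{\cR>0\}}$ outside $\{\cR=0\}$, and the last integral tends to $0$. So $H_t\to L_t^x$ in probability. By \eqref{eq:H} and the moment bounds, after stopping, $(O_t(x')-O_t(x))/(x'-x)$ converges to $\kappa(L_t^x)$ in $L^1$, with norms bounded uniformly in $x$. Integrating in $x$ gives $O_t(y_2)-O_t(y_1)=\int_{y_1}^{y_2}\kappa(L_t^x)\dd x$. Hence $\kappa(L)$ is the occupation density of $Y$, and $\partial_x\cR_t(x)=1+\lambda\kappa(L_t^x)=e^{\lambda L_t^x}$.
\end{proof}

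\end{document}
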